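\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{\bf Optimal extinction rates without symmetry for diffusive Hamilton-Jacobi equations with strong gradient absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Non-negative compactly supported solutions to
$$\partial_t u-\Delta_p u+|\nabla u|^q=0\quad\mbox{in }(0,\infty)\times\RR^N,$$
with $2N/(N+1)<p\le 2$ and $0<q<p-1$, vanish at a finite time $T_e$. This range contains the viscous Hamilton-Jacobi equation with $0<q<1$. We prove that the solution is of the exact order $(T_e-t)^{(p-q)/(p-2q)}$ at every point of its extinction set, for large classes of initial data without symmetry. These include all log-concave data, strictly star-shaped data and, for $p=2$, small smooth data of arbitrary shape. We also find the exact order of the inradius of the positivity set, and show that the extinction set has dimension less than $N$. The upper bound on the rate holds for all data. So does a monotonicity principle: after a time depending only on the height of the initial condition, every solution is non-increasing in time.
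\end{abstract}

\section{Introduction}

This paper deals with the behavior near the extinction time of non-negative solutions to
\begin{equation}\label{eq}
\partial_t u-\Delta_p u+|\nabla u|^q=0\quad\mbox{in }(0,\infty)\times\RR^N,\qquad u(0)=u_0,
\end{equation}
where $\Delta_pu=\mathrm{div}(|\nabla u|^{p-2}\nabla u)$ and $N\ge1$. We assume throughout that
\begin{equation}\label{range}
p_c:=\frac{2N}{N+1}<p\le2,\qquad 0<q<p-1,
\end{equation}
\begin{equation}\label{data}
u_0\in W^{1,\infty}(\RR^N)\ \mbox{ is compactly supported},\qquad u_0\ge0,\qquad u_0\not\equiv0 .
\end{equation}

For $p=2$, finite time extinction for $q\in(0,1)$ was established in \cite{BLS,BLSS,Gi}. For $p\in(p_c,2)$, Iagar and Lauren\c cot \cite{IL12} showed that it occurs for $q<p/2$, and that solutions stay positive for $q\ge p/2$. The next question is how fast the solution vanishes. Scaling suggests that, at a time $\tau$ before extinction, the height of $u$ is of order $\tau^\alpha$ and its length scale is $\tau^\sigma$, where
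\begin{equation}\label{exponents}
\alpha:=\frac{p-q}{p-2q},\qquad \sigma:=\frac{p-1-q}{p-2q},\qquad\mbox{and we put }\ \omega:=\frac\alpha\sigma=\frac{p-q}{p-1-q}.
\end{equation}
The rate $\tau^\alpha$ is known for $p-1<q<p/2$ \cite{IL18}, and for $q=p-1$ and radial data \cite{IL17}. In both cases the solution is positive everywhere until it vanishes.

In the range \eqref{range} the support shrinks, and the picture is much less complete. Iagar, Lauren\c cot and Stinner \cite{ILS} bound $\|u(t)\|_\infty$ from below by $c\,\tau^{1/(1-q)}$ and from above by $C(\e)\tau^{\alpha-\e}$.\footnote{The introduction of \cite{IL18} speaks of this lower bound as being of the optimal order. Its exponent, which is the one behind the inner radius in \cite[Theorem~1.4]{ILS}, is $1/(1-q)>\alpha$.} They also prove single point extinction for a class of radial data, with different exponents in the inner and outer bounds on the support. The optimal rates for the solution and for its support are left open in \cite{ILS,IL18}, also for $p=2$.

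The lower bound is the difficult one. For an absorption $u^q$ it follows by comparison with spatially homogeneous solutions, but here constants solve the equation. Moreover, a plateau of height $\e$ and width $1$ is eroded by the Hamilton-Jacobi term in a time of order $\e^{1-q}$, much longer than $\e^{1/\alpha}$. So the lower bound cannot hold with a universal constant for all $t$. One has to show that such flat states do not keep reappearing at smaller and smaller scales. Our purpose is to do this without symmetry assumptions. The tools are one-sided estimates on $\partial_tu$, which we obtain by doubling the variables.

\medskip
\noindent\textbf{Notion of solution.} Solutions are classical if $p=2$. If $p<2$ they are viscosity solutions in the sense of \cite{OS} and \cite[Definition~6.1]{IL12}. We use the following known facts.
\begin{enumerate}[(P1)]
\item Problem \eqref{eq} has a unique bounded solution $u$. It is also a weak solution, and the comparison principle holds. We have $0\le u\le\|u_0\|_\infty$ and $|\nabla u|\le\|\nabla u_0\|_\infty$. The support of $u(t)$ stays in a fixed ball, and $T_e:=\sup\{t:u(t)\not\equiv0\}$ is positive and finite. See \cite{GGK,OS}, \cite[Section~6]{IL12} and \cite[Sections~2 and~4]{ILS}.
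\item For $t>0$, $u$ and $\nabla u$ are locally H\"older continuous, with estimates depending only on the bounds for $u$ and $\nabla u$ and on the distance to the initial time. This is the regularity theory for $\partial_tu-\Delta_pu\in L^\infty$, see \cite[Chapter~IX]{DB} and \cite{AR,DZ}. By \cite{LSU}, $u$ is then smooth in $\{\nabla u\ne0\}$, with local estimates depending in addition on a lower bound for $|\nabla u|$.
\item Let $\psi\in C^2$ satisfy, for some $l>p/(p-1)$,
$$|\psi(t,x)-\psi(t_0,x_0)-\partial_t\psi(t_0,x_0)(t-t_0)|\le C\big(|x-x_0|^l+|t-t_0|^2\big)$$
near $(t_0,x_0)$. If $u-\psi$ has a local maximum at $(t_0,x_0)$, then $\partial_t\psi(t_0,x_0)\le0$. At a local minimum, $\partial_t\psi(t_0,x_0)\ge0$.
\end{enumerate}
Unless stated otherwise, a solution is one whose initial condition satisfies \eqref{data}, possibly with a shifted initial time. We write $\partial_t^+u$ for the upper right Dini derivative in time.

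\medskip
\noindent\textbf{Main results.} Put $\tau:=T_e-t$ and $\cp(t):=\{x:u(t,x)>0\}$. The \emph{extinction set} $\cE$ consists of the limits of sequences $x_n\in\cp(t_n)$ with $t_n\to T_e$. It is compact and non-empty. We say that $u$ \emph{recedes at speed $a>0$} on a time interval $I$ if
$$u(t_2,x)\le u(t_1,y)\quad\mbox{whenever } t_1<t_2 \mbox{ belong to } I \mbox{ and } |x-y|\le a(t_2-t_1).$$
This implies $\partial_t^+u\le-a|\nabla u|$. The first result holds for all initial data.

\begin{theorem}\label{th:all}
Assume \eqref{range} and \eqref{data}.
\begin{enumerate}[(i)]
\item There is $C(u_0)$ such that $\|u(t)\|_\infty\le C(u_0)\tau^\alpha$ and $\|\nabla u(t)\|_\infty\le C(u_0)\tau^{\alpha-\sigma}$ for $t\in[T_e/2,T_e)$.
\item There is $C_*$, depending only on $N$, $p$ and $q$, such that $u$ recedes at speed $C_*^{-1}\|u_0\|_\infty^{-(1-q)/(p-q)}$ on $[C_*\|u_0\|_\infty^{1/\alpha},\infty)$.
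\end{enumerate}
In particular, either $\|u(t)\|_\infty\ge(\tau/C_*)^\alpha$ for all $t<T_e$, or $u$ recedes at a positive speed on some interval $[t_1,T_e]$ with $t_1<T_e$.
\end{theorem}

Let $\cG$ be the set of non-decreasing functions $\phi:[0,\infty)\to[0,\infty)$ with $\phi(0)=0$ and $\phi(z)/z\to\infty$ as $z\to0^+$. We call $u_0$ \emph{admissible} if, for some choice of the origin, there are $b\ge0$, $c_0>0$ and $\phi\in\cG$ such that
\begin{equation}\label{H}
\omega u_0-x\cdot\nabla u_0+b\big(|\nabla u_0|^q-\Delta u_0\big)\ge c_0|\nabla u_0|+\phi(u_0)\quad\mbox{a.e. in }\RR^N,
\end{equation}
where either $b=0$, or $p=2$ and $u_0\in C^2(\RR^N)$.

\begin{proposition}\label{pr:ex}
A function satisfying \eqref{data} is admissible in each of the following cases.
\begin{enumerate}[(a)]
\item $u_0$ is log-concave.
\item $u_0=\psi_+^n$, where $n\ge1$, $\psi\in C^1$, $\{\psi\ge0\}$ is compact, and $n\,x\cdot\nabla\psi<\omega\psi$ on $\{\psi\ge0\}$. This holds if $x\cdot\nabla\psi\le0$ on $\{\psi>0\}$ and $x\cdot\nabla\psi<0$ on $\{\psi=0\}$.
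\item $p=2$ and $u_0=\e\psi_+^n$, where $n\ge\omega$, $\psi\in C^2$, $\{\psi\ge0\}$ is compact, $\nabla\psi\neq0$ on $\{\psi=0\}$, and $\e$ is small enough.
\item $p=2$, $u_0\in C^2$, and $|\nabla u_0|^q-\Delta u_0\ge c|\nabla u_0|+\phi(u_0)$ for some $c>0$ and $\phi\in\cG$.
\end{enumerate}
\end{proposition}

In case (c) the support may have any topology, and $u_0$ may have any number of local extrema. Our main result is the following.

\begin{theorem}\label{th:main}
Assume \eqref{range} and \eqref{data}, and let $u_0$ be admissible. There are $\gamma\in(0,1)$, depending only on $p$ and $q$, and $c,C>0$, depending also on $N$ and $u_0$, such that the following hold for $t<T_e$ close enough to $T_e$.
\begin{enumerate}[(i)]
\item For every $x\in\cE$,
$$c\,(T_e-t)^\alpha\le u(t,x)\le\|u(t)\|_\infty\le C\,(T_e-t)^\alpha .$$
\item Everywhere in $\RR^N$,
\begin{equation}\label{nondeg}
\partial_t^+u\le-c\,\tau^{\sigma-1}|\nabla u|-c\,\tau^{\alpha-1}\Big(\frac u{\tau^\alpha}\Big)^\gamma .
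\end{equation}
\item $\cp(t)$ contains $B(x,c\tau^\sigma)$ for every $x\in\cE$, and contains no ball of radius $C\tau^\sigma$.
\end{enumerate}
Moreover, the upper box dimension of $\cE$ is less than $N$.
\end{theorem}

Admissibility is used only to verify the following criterion.

\begin{theorem}\label{th:crit}
Assume \eqref{range} and \eqref{data}. The conclusions of Theorem~\ref{th:main} hold if there are $t_1<T_e$, $R>0$ and $\phi\in\cG$ such that
\begin{equation}\label{N}
\partial_t^+u\le R|\nabla u|-\phi(u)\quad\mbox{in }(t_1,T_e)\times\RR^N .
\end{equation}
\end{theorem}

A finite group of symmetries is enough to turn the bound on the inradius into a bound on the diameter.

\begin{corollary}\label{cor}
Under the assumptions of Theorem~\ref{th:main}, let $u_0$ have convex superlevel sets and be invariant under permutations and sign changes of the coordinates. Then $\cE=\{0\}$ and $B(0,c\tau^\sigma)\subset\cp(t)\subset B(0,C\tau^\sigma)$ for $t$ close to $T_e$.
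\end{corollary}

We do not prove the lower bound for all data satisfying \eqref{data}, and we do not identify the limit profiles. By Theorems~\ref{th:all} and~\ref{th:crit}, the lower bound on $\|u(t)\|_\infty$ could fail only for a solution that is eventually non-increasing in time and violates \eqref{N}.

Several ideas in the proofs come from earlier work. The gradient estimate of \cite{IL12} is the starting point. Lemma~\ref{le:LY} is a two-point version of a Li--Yau argument \cite{LY}, written with the matrix inequalities of Ishii and Lions \cite{IsL}. Bounding $|\partial_tu|$ from below by a function of $u$ goes back to \cite{FM,FH}, and Lemma~\ref{le:comp} exploits the homogeneity of the absorption in the spirit of \cite{BC}. Condition \eqref{H} is the analogue of the star-shapedness condition used in non-collapsing estimates for mean curvature flow \cite{An,Lin}. Eventual time monotonicity was proved by other means for reaction-diffusion equations in \cite{GH}.

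\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:up} contains the upper bounds and a two-point inequality. In Section~\ref{sec:mono} we prove Theorem~\ref{th:all}(ii) and a scale-invariant lower bound on the speed of the level sets. Section~\ref{sec:nd} shows that lower bounds of the form $-\partial_tu\ge\theta(u)$ propagate and improve with time. The remaining results are proved in Section~\ref{sec:ext}.

\section{Gradient estimates and upper bounds}\label{sec:up}

From now on $C$ denotes constants depending only on $N$, $p$ and $q$, unless other dependence is indicated. If $u$ solves the equation, so do its translates and the functions
\begin{equation}\label{scal}
(t,x)\mapsto\lambda^{-\alpha}u(\lambda t,\lambda^\sigma x),\qquad\lambda>0 .
\end{equation}
Note that $\alpha>1$, $0<\sigma<1$, $\omega>2$ and $\alpha-\sigma=1/(p-2q)$.

\subsection{The upper bound}

\begin{lemma}\label{le:grad}
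For $t>0$,
$$\|\nabla u^{1/\omega}(t)\|_\infty\le C\Big(1+\|u_0\|_\infty^{1/(\alpha p)}t^{-1/p}\Big).$$
\end{lemma}

\begin{proof}
For $p<2$ this is \cite[Theorem~1.3(v)]{IL12}. Let $p=2$, $v=(u+\e)^{1/\omega}$ and $g=|\nabla v|$. Then $\partial_tv=\Delta v+G(g)/v$, where $G(g)=(\omega-1)g^2-\omega^{q-1}g^q$. We have $G(g)\ge g^2/2$ for $g\ge2$. Where $g\ge2$, differentiation gives
$$\partial_tg\le\Delta g+\frac{G'(g)}{vg}\nabla v\cdot\nabla g-\frac{g^3}{2\|v\|_\infty^2}.$$
As $g$ is bounded and compactly supported, the maximum principle yields $g\le2+\|v\|_\infty t^{-1/2}$. Let $\e\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}(i)]
By Lemma~\ref{le:grad} there is $L=L(u_0)$ such that
\begin{equation}\label{L}
|\nabla u^{1/\omega}(t,x)|\le L\qquad\mbox{for }t\ge T_e/2 .
\end{equation}
Let $U$ be the solution with initial condition $(1-L|x|)_+^\omega$, and let $T_L>0$ be its extinction time. If $t\ge T_e/2$ and $u(t,x_0)=\lambda^\alpha>0$, then \eqref{L} gives $u(t,x)\ge\lambda^\alpha U(0,\lambda^{-\sigma}(x-x_0))$. By \eqref{scal} and comparison, $\tau\ge\lambda T_L$. Hence $u\le(\tau/T_L)^\alpha$. The gradient bound follows from $|\nabla u|\le\omega Lu^{1/(p-q)}$.
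\end{proof}

\subsection{A two-point inequality}

Fix $m$, depending only on $p$ and $q$, and define $m'$, $r$ and $\nu$ by
\begin{equation}\label{m}
\max\{1,p-2q\}<m<p-q,\qquad m':=\frac m{m-1},\qquad r:=m-p+2q,\qquad\nu:=\frac m{p-q-m}.
\end{equation}
Then $m'>p/(p-1)\ge2$ and $0<r<q$. For $\beta>0$ and $z\in\RR^N$, let
$$k_\beta(z):=\sup_{P\in\RR^N}\big\{P\cdot z-\beta|P|^m\big\}=\mathrm{const}\cdot\beta^{1-m'}|z|^{m'}.$$
We have $k_{2\beta}\le k_\beta/2$. If $P=\nabla k_\beta(z)$, then
\begin{equation}\label{k}
k_\beta(z)=(m-1)\beta|P|^m,\qquad\partial_\beta k_\beta(z)=-|P|^m .
\end{equation}

\begin{lemma}\label{le:two}
Suppose that $f(x')-g(y')-k_\beta(x'-y'-z_0)$ has a local maximum at $(x,y)$, that $x-y\ne z_0$, and that $f$ and $g$ are $C^2$ near $x$ and $y$ respectively. Then $\nabla f(x)=\nabla g(y)=P\ne0$ and, for every $\varsigma\in\RR$,
\begin{equation}\label{two}
\Delta_pf(x)\le\varsigma^2\Delta_pg(y)+(1-\varsigma)^2\,\frac{C_0|P|^{p-m}}\beta,\qquad C_0:=\frac1m\Big(N-1+\frac{p-1}{m-1}\Big).
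\end{equation}
\end{lemma}

\begin{proof}
Both gradients equal $P=\nabla k_\beta(x-y-z_0)$. Testing the Hessian on vectors $(e,\varsigma e)$ gives $D^2f\le\varsigma^2D^2g+(1-\varsigma)^2D^2k_\beta$. With $\hat P=P/|P|$, the matrix $D^2k_\beta$ is the inverse of $\beta m|P|^{m-2}(I+(m-2)\hat P\otimes\hat P)$. Take the trace against the positive matrix $|P|^{p-2}(I+(p-2)\hat P\otimes\hat P)$.
\end{proof}

\section{Time monotonicity}\label{sec:mono}

Where $\partial_tu\ge0$, the equation forces $\Delta_pu\ge|\nabla u|^q$. The next lemma turns this into a Riccati inequality. Because $q<p-1$, the inequality is sublinear and produces a sign in finite time.

\begin{lemma}\label{le:LY}
Let $u$ be a solution on $[t_-,t_+]$ with $|\nabla u|\le M$, and let $a>0$ satisfy $2a(M^{m-q}+M^{1-q})\le1$. Where $\xi:=|\nabla u|>0$, put
$$Q:=\partial_tu+a(\xi+\xi^m).$$
Let $\zeta\in C^1((t_-,t_+))$ be non-negative, non-increasing, not integrable near $t_-$, and equal to zero on $[t_0,t_+)$. Assume that, whenever $\xi=\xi(s,y)>0$ and $Q(s,y)\ge\zeta(s)$,
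\begin{equation}\label{ric}
-\zeta'(t)\le\frac a{4C_0}\,\xi^{m-p}\big(\zeta(t)+\xi^q\big)^2\qquad\mbox{for }t\in(s,t_+).
\end{equation}
Then $u$ recedes at speed $a$ on $[t_0,t_+]$.
\end{lemma}

\begin{proof}
Fix $\mu>0$ and $V\in\RR^N$ with $|V|\le a$. For $t_-<t_1<t_2<t_+$, write $h=t_2-t_1$ and
$$G:=u(t_2,x)-u(t_1,y)-k_{ah}(x-y-hV)-\int_{t_1}^{t_2}\zeta\,dt-\frac\mu{t_+-t_2}.$$
It suffices to show that $G\le0$, since we may then take $x=y+hV$ and let $\mu\to0$.

Suppose that $\sup G>0$. Since $M|z|-k_{ah}(z)\le ahM^m$ and $u$ is uniformly continuous, $G<0$ for small $h$. Along a maximizing sequence, $t_1$ then stays away from $t_-$ because $\zeta$ is not integrable, and $t_2$ stays away from $t_+$. Also $x$ lies in the support of $u(t_2)$, and $x-y$ is bounded. So the supremum is attained at some point $(t_1,t_2,x,y)$.

If $x-y=hV$, then (P3) at $(t_2,x)$ gives $\zeta(t_2)+\mu/(t_+-t_2)^2\le0$, which is false. Thus $\nabla u(t_2,x)=\nabla u(t_1,y)=P\ne0$, and $u$ is smooth near both points. Let $\xi=|P|$. Differentiating $G$ in $t_1$ and $t_2$ and using \eqref{k}, we obtain
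$$\partial_tu(t_1,y)+V\cdot P+a\xi^m=\zeta(t_1),\qquad\partial_tu(t_2,x)+V\cdot P+a\xi^m>\zeta(t_2).$$
In particular $Q(t_1,y)\ge\zeta(t_1)$, so \eqref{ric} holds on $(t_1,t_2)$. Let $B=\xi^q-a\xi^m-V\cdot P$, so that $B\ge\xi^q/2$. By the equation,
$$D_1:=\Delta_pu(t_1,y)=\zeta(t_1)+B,\qquad D_2:=\Delta_pu(t_2,x)>\zeta(t_2)+B>0 .$$
Minimizing the right-hand side of \eqref{two} over $\varsigma$ gives
$$\frac1{D_2}-\frac1{D_1}\ge\frac{ah\,\xi^{m-p}}{C_0}.$$
On the other hand, by \eqref{ric},
$$\frac1{D_2}-\frac1{D_1}<\int_{t_1}^{t_2}\frac{-\zeta'\,dt}{(\zeta+B)^2}\le\int_{t_1}^{t_2}\frac{-4\zeta'\,dt}{(\zeta+\xi^q)^2}\le\frac{ah\,\xi^{m-p}}{C_0}.$$
This is a contradiction.
\end{proof}

To check \eqref{ric} we use the inequality
\begin{equation}\label{elem}
\xi^{m-p}(\zeta+\xi^q)^2\ge\max\{\xi,\zeta^{1/q}\}^r\qquad(\xi>0,\ \zeta\ge0),
\end{equation}
which follows by separating the cases $\xi^q\ge\zeta$ and $\xi^q\le\zeta$.

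\subsection{Monotonicity after a universal time}

\begin{proof}[Proof of Theorem~\ref{th:all}(ii)]
Assume first that $|\nabla u|\le1$, and take $a=1/4$. For $\xi\le1$, the left-hand side of \eqref{elem} is at least $\max\{\zeta^2,\zeta^{r/q}\}$. Let $\zeta$ solve
$$\zeta'=-\frac1{16C_0}\max\{\zeta^2,\zeta^{r/q}\},\qquad\zeta(0^+)=\infty .$$
Then $\zeta=16C_0/t$ near $t=0$. Since $r<q$, $\zeta$ vanishes from a finite time $t_0$ on. By Lemma~\ref{le:LY}, $u$ recedes at speed $1/4$ on $[t_0,\infty)$.

In general, Lemma~\ref{le:grad} gives $|\nabla u|\le M:=C\|u_0\|_\infty^{1/(p-q)}$ for $t\ge s:=\|u_0\|_\infty^{1/\alpha}$. Starting from time $s$, the scaling \eqref{scal} with $\lambda=M^{p-2q}$ brings us to the first case. So $u$ recedes at speed $M^{q-1}/4$ for $t\ge s+t_0M^{p-2q}$, which proves (ii).

The last assertion of the theorem follows by applying (ii) from any time $t$ at which $\|u(t)\|_\infty<(\tau/C_*)^\alpha$.
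\end{proof}

\subsection{A lower bound on the speed of the level sets}

Near the extinction time, the waiting time in Theorem~\ref{th:all}(ii) may exceed $\tau$. We now show that it can be shortened when $\partial_tu$ is already almost non-positive. The first step treats the points where the gradient is not small.

\begin{lemma}\label{le:harnack}
Given $M,\eta>0$, there is $\kappa>0$ with the following property. Let $u$ be a solution on $[-2,\infty)$ with $u\le M$, $|\nabla u|\le M$ and $\partial_t^+u\le\kappa$. Then $\partial_tu\le-\kappa$ at every point of $[-3/2,0]\times\RR^N$ where $|\nabla u|\ge\eta$.
\end{lemma}

\begin{proof}
Otherwise, after translations in space, there are solutions $u_n$ with these bounds and times $t_n\to\bar t\in[-3/2,0]$ such that
$$\partial_t^+u_n\le1/n,\qquad\partial_tu_n(t_n,0)>-1/n,\qquad|\nabla u_n(t_n,0)|\ge\eta .$$
By (P2), along a subsequence $u_n\to U$ and $\nabla u_n\to\nabla U$ locally uniformly, and the convergence is smooth in $\{\nabla U\ne0\}$. In that set, $W=-\partial_tU$ is a non-negative solution of the linearized equation, which is locally uniformly parabolic. Also $W(\bar t,0)=0$.

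Let $f=U(\bar t,\cdot)$, and let $\Omega$ be the component of $\{\nabla f\ne0\}$ containing $0$. By the strong maximum principle, $W(\bar t,\cdot)=0$ in $\Omega$. Hence
$$\mathrm{tr}(AD^2f)=|\nabla f|^{q+2-p}\quad\mbox{in }\Omega,\qquad A:=I+(p-2)\frac{\nabla f\otimes\nabla f}{|\nabla f|^2}.$$
Put $g=|\nabla f|^2/2$. In $\Omega\cap\{|\nabla f|\ge\eta/2\}$, this equation and its derivative give
$$|D^2f|\ge c,\qquad\mathrm{tr}(AD^2g)\ge(p-1)|D^2f|^2-C'\big(|D^2f|+1\big)|\nabla g|,$$
with $c,C'>0$ depending on $M$ and $\eta$. The function $g$ is bounded and vanishes on $\partial\Omega$. So, for small $\e>0$, $g-\e\sqrt{1+|x|^2}$ attains its maximum over $\overline\Omega$ at an interior point where $|\nabla f|\ge\eta/2$. There $|\nabla g|\le\e$ and $\mathrm{tr}(AD^2g)\le N\e$. This contradicts the last display when $\e$ is small.
\end{proof}

\begin{proposition}\label{pr:speed}
Given $M>0$, there are $a,\e>0$ such that every solution on $[-2,\infty)$ with $u\le M$, $|\nabla u|\le M$ and $\partial_t^+u\le\e$ recedes at speed $a$ on $[-1,0]$.
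\end{proposition}

\begin{proof}
Let $\eta\in(0,1)$, to be fixed below, and let $\kappa$ be given by Lemma~\ref{le:harnack}. Choose $a$ as in Lemma~\ref{le:LY} and such that $a(M+M^m)<\kappa$. Let $\e\le\min\{\kappa,a\eta\}$. On $[-3/2,0]$ we then have
\begin{equation}\label{Q}
Q<0\quad\mbox{if }\xi\ge\eta,\qquad\qquad Q\le\e+2a\xi<3a\eta\quad\mbox{if }0<\xi<\eta .
\end{equation}
For $t\ge-5/4$, define $\zeta$ by
$$\zeta'=-\frac a{4C_0}\max\Big\{\zeta^{1/q},\frac{(\zeta-\e)_+}{2a}\Big\}^r,\qquad\zeta(-5/4)=3a\eta .$$
It reaches zero after a time at most
$$\frac{4C_0}a\left(\int_0^{2\e}\zeta^{-r/q}\,d\zeta+\int_0^{3a\eta}\Big(\frac\zeta{4a}\Big)^{-r}d\zeta\right)\le\frac{C\e^{1-r/q}}a+C\eta^{1-r}.$$
Fix $\eta$, and then $\e$, so that each of the last two terms is at most $1/8$. Then $\zeta=0$ on $[-1,0)$. Extend $\zeta$ to $(-3/2,0)$ as a non-increasing $C^1$ function which is not integrable near $-3/2$.

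Suppose that $Q(s,y)\ge\zeta(s)$. By \eqref{Q}, $s>-5/4$ and $2a\xi\ge\zeta(s)-\e\ge\zeta(t)-\e$ for $t>s$. Hence \eqref{ric} follows from \eqref{elem}, and Lemma~\ref{le:LY} applies.
\end{proof}

\section{Non-degeneracy}\label{sec:nd}

For $K,\delta>0$ and $z\ge0$, define
$$\theta_{K,\delta}(z):=\frac{K\delta z}{\delta+Kz}.$$
This function is increasing in $z$, $K$ and $\delta$. It satisfies $\lambda\theta_{K,\delta}=\theta_{\lambda K,\lambda\delta}$ and
\begin{equation}\label{theta}
\theta_{K,\delta}(z)\le\min\{Kz,\delta\},\qquad0<\theta_{K,\delta}'\le K,\qquad|\theta_{K,\delta}''|\le\frac{2K}\delta\,\theta_{K,\delta}' .
\end{equation}
Given $\phi\in\cG$ and $K>0$, we have $\theta_{K,\delta}\le\phi$ for all small $\delta$.

\subsection{A comparison lemma}

In the applications of the next lemma, $v^h$ is either a time translate or a rescaled copy of $u$.

\begin{lemma}\label{le:comp}
Given $M,c>0$, there is $c_*>0$ with the following property. Let $K$ and $\delta$ be positive $C^2$ functions on $[t_0,t_1]$ with $K^\nu\delta\le c_*$, and put $\Theta(t,z)=\theta_{K(t),\delta(t)}(z)$. Let $u$ and $v^h$, $0<h<1$, be solutions on $[t_0,t_1]$ such that $|\nabla v^h(t_0)|\le M$ and, as $h\to0$,
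\begin{equation}\label{init}
v^h(t_0,x)\le u(t_0,y)-h\,\Theta(t_0,u(t_0,y))+o(h)\quad\mbox{uniformly for }|x-y|\le ch .
\end{equation}
Assume one of the following:
\begin{enumerate}[(a)]
\item $K$ and $\delta$ are constant;
\item $\partial_t^+u\le-\frac12\Theta(t,u)$ and $\Theta_t\le\frac{1-q}8\Theta\,\Theta_z$ for $t\in(t_0,t_1)$.
\end{enumerate}
Then $v^h(t,x)\le u(t,x)-h\,\Theta(t,u(t,x))+o(h)$ for every $(t,x)\in(t_0,t_1)\times\RR^N$.
\end{lemma}

\begin{proof}
\textbf{Step 1: doubling the variables.} Let $a=cM^{1-m}/2$ and $\Phi(t,z)=z-h\Theta(t,z)$. For small $h$ we have $\Phi\ge0$ and $1/2\le\Phi_z\le1$. Since
$$M(|z|-ch)_+=\sup_{|P|\le M}\{P\cdot z-ch|P|\}\le k_{2ah}(z),$$
assumption \eqref{init} gives, for all $x$ and $y$,
\begin{equation}\label{init2}
v^h(t_0,x)\le\Phi(t_0,u(t_0,y))+k_{2ah}(x-y)+o(h).
\end{equation}
Comparing $v^h$ with translates of $u$ plus constants, we deduce that
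\begin{equation}\label{crude}
v^h(t,x)\le u(t,y)+k_{2ah}(x-y)+o(h),\qquad t\in[t_0,t_1],\ x,y\in\RR^N .
\end{equation}
Fix $\mu>0$. For $\e>0$, define
$$G:=v^h(t,x)-\Phi(s,u(s,y))-k_{ah}(x-y)-\frac{(t-s)^2}\e-\frac{\mu h}{t_1-t}.$$
It suffices to show that $G\le0$ on $\{s=t\}$ for all small $h$.

Suppose that this fails for some small $h$. Then $G$ has a positive maximum, attained at a point $(t,s,x,y)$, and $|t-s|\to0$ as $\e\to0$. By \eqref{init2}, $G$ is bounded above by a negative constant on $\{s=t=t_0\}$. So $s,t\in(t_0,t_1)$ for small $\e$. In the rest of the proof, $u$ is evaluated at $(s,y)$, and $\Theta$, $\Phi$ at $(s,u(s,y))$. We write $K=K(s)$, $\delta=\delta(s)$ and $\varrho=\Phi_z=1-h\Theta_z$.

\smallskip
\textbf{Step 2: the case $x=y$.} By (P3) for $v^h$, we have $2(t-s)/\e+\mu h/(t_1-t)^2\le0$, so $t<s$. Inverting $\Phi$ in its second variable, we obtain a function $\psi$ as in (P3) which touches $u$ from below at $(s,y)$ and satisfies
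$$\varrho\,\partial_s\psi-h\Theta_t=\frac{2(t-s)}\e<0 .$$
By (P3), $\partial_s\psi\ge0$, and hence $\Theta_t>0$. This is impossible in case (a). In case (b) it forces $u(s,y)>0$, and then $\partial_s\psi\le\partial_t^+u\le-\Theta/2<0$, again a contradiction.

\smallskip
\textbf{Step 3: the case $x\ne y$.} Now $\nabla v^h(t,x)=\varrho\nabla u=P\ne0$, and both solutions are smooth near the respective points. Put $\xi=|\nabla u|$. From $G>0$ and \eqref{crude}, taking $h$ and then $\e$ small, we get
$$\tfrac12k_{ah}(x-y)\le k_{ah}(x-y)-k_{2ah}(x-y)\le2h\delta .$$
By \eqref{k}, this means that
\begin{equation}\label{small}
\xi\le C(\delta/a)^{1/m}.
\end{equation}
Differentiating $G$ in $t$ and $s$ and adding gives
$$0<\partial_tv^h(t,x)-\varrho\,\partial_tu+h\Theta_t=\Delta_pv^h(t,x)-\varrho^q\xi^q-\varrho\,\partial_tu+h\Theta_t .$$
Also, by the equation for $u$,
$$\Delta_p[\Phi(s,u)]=\varrho^{p-1}(\partial_tu+\xi^q)+(p-1)\varrho^{p-2}h|\Theta_{zz}|\xi^p .$$
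Let $\vartheta=0$ in case (a) and $\vartheta=(1-q)/2$ in case (b). We apply \eqref{two} with $\varsigma^2=\varrho^{2-p-\vartheta}$, $\varsigma>0$. Then $|1-\varsigma|\le2h\Theta_z$, and we obtain
\begin{equation}\label{contact}
0<h\Theta_t+(\varrho^{1-\vartheta}-\varrho)\,\partial_tu-(\varrho^q-\varrho^{1-\vartheta})\xi^q+2h|\Theta_{zz}|\xi^p+\frac{4C_0}ah\Theta_z^2\,\xi^{p-m}.
\end{equation}
Since $1/2\le\varrho\le1$ and $1-\varrho^l\ge l(1-\varrho)$ for $l\in[0,1]$, we have
$$\varrho^q-\varrho^{1-\vartheta}\ge\frac{1-q}4h\Theta_z,\qquad\varrho^{1-\vartheta}-\varrho\ge\frac\vartheta2h\Theta_z .$$
By \eqref{theta} and \eqref{small}, the sum of the last two terms in \eqref{contact} is at most
$$Ch\Theta_z\xi^q\Big(\frac K\delta\xi^{p-q}+\frac Ka\xi^{p-q-m}\Big)\le Ch\Theta_z\xi^q\,\frac Ka\Big(\frac\delta a\Big)^{1/\nu}.$$
If $c_*$ is small in terms of $a$, this is at most $\frac{1-q}4h\Theta_z\xi^q$. Therefore
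$$0<h\Theta_t+(\varrho^{1-\vartheta}-\varrho)\,\partial_tu .$$
In case (a) the right-hand side is zero. In case (b) it is at most $h\big(\Theta_t-\frac{1-q}8\Theta\,\Theta_z\big)\le0$. Both are contradictions.
\end{proof}

\subsection{Improvement of non-degeneracy}

The next lemma doubles the slope $K$ in a time of order $1/K$. The loss in $\delta$ is no larger than the factor that scaling gives back when $\tau$ is halved.

\begin{lemma}\label{le:impr}
Given $M,a>0$, there are $K_*,c_*>0$ with the following property. Let $u$ be a solution on $[-1,\infty)$ with $|\nabla u|\le M$ which recedes at speed $a$ on $[-1,0]$. Let $t_0\in[-1,0)$ and $K^\nu\delta\le c_*$. If
$$\partial_t^+u\le-\theta_{K,\delta}(u)\quad\mbox{for }t\in[t_0,0),$$
then
$$\partial_t^+u\le-\theta_{2K,\,2^{1-\alpha}\delta}(u)\quad\mbox{for }t\in[t_0+K_*/K,0).$$
\end{lemma}

\begin{proof}
Fix $\e\in(0,1/2)$ with $(1-\e)4^{-\e}\ge2^{1-\alpha}$, and let $K_*=32/((1-q)\e)$. Put $\ell_0=1/((1-\e)K)\le2/K$. There is a smooth non-increasing function $\ell$ such that
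$$\ell(t_0)=\ell_0,\qquad\ell(t)=\frac1{2K}\ \mbox{ for }t\ge t_0+\frac{K_*}K,\qquad|\ell'|\le\frac{(1-q)\e}{16}.$$
Let $d(t)=(1-\e)\delta\,(\ell(t)/\ell_0)^\e$, so that $2^{1-\alpha}\delta\le d\le\delta$, and let $\Theta=\theta_{1/\ell,\,d}$.

We check (b) of Lemma~\ref{le:comp}. First, $\Theta\le2\theta_{K,\delta}$, so $\partial_t^+u\le-\Theta/2$. Next, $1/\Theta=\ell/z+1/d$. With $s=z/(\ell d)$ we find
$$\Theta_t=\frac{\Theta^2}z|\ell'|(1-\e s),\qquad\Theta\,\Theta_z=\frac{\Theta^2}{z(1+s)}.$$
Since $(1-\e s)(1+s)\le2/\e$ for $s\ge0$, we get $\Theta_t\le\frac{1-q}8\Theta\,\Theta_z$.

Take $v^h(t,x)=u(t+h,x)$. For $|x-y|\le\e ah$,
$$v^h(t_0,x)\le u(t_0+(1-\e)h,y)\le u(t_0,y)-(1-\e)h\,\theta_{K,\delta}(u(t_0,y))+o(h).$$
This is \eqref{init}, because $\Theta(t_0,\cdot)=(1-\e)\theta_{K,\delta}$. If $c_*$ is small enough, Lemma~\ref{le:comp} applies on $[t_0,0]$ and gives $\partial_t^+u\le-\Theta(t,u)$.
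\end{proof}

\subsection{Admissible initial data}

\begin{proposition}\label{pr:HN}
If $u_0$ is admissible, then $u$ satisfies \eqref{N}.
\end{proposition}

\begin{proof}
By \eqref{scal}, the functions
$$v^h(t,x):=e^{-\omega h}u\big(e^{h/\sigma}(t+\sigma b)-\sigma b,\ e^hx\big)$$
are solutions, and $|\nabla v^h|\le\|\nabla u_0\|_\infty$. For each integer $K\ge1$, choose $\delta_K$ so small that $\theta:=\theta_{K,\delta_K}\le\phi$ and $K^\nu\delta_K\le c_*$. Here $c_*$ is given by Lemma~\ref{le:comp} for $M=\|\nabla u_0\|_\infty$ and $c=c_0/2$. We check \eqref{init} at $t_0=0$.

Let $b=0$. For $|V|\le c_0$, let $X(s)=e^sy+(e^s-1)V$, so that $X'=X+V$. By \eqref{H}, for a.e. $y$ and a.e. $s$,
$$\frac d{ds}\big[e^{-\omega s}u_0(X(s))\big]\le-e^{-\omega s}\theta(u_0(X(s))).$$
Integrate over $(0,h)$; by continuity the result holds for every $y$. This gives \eqref{init} for $x=y+(1-e^{-h})V$, hence for all $|x-y|\le c_0h/2$ when $h$ is small.

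Let $p=2$ and $u_0\in C^2$. Duhamel's formula gives $u(t)=u_0+t(\Delta u_0-|\nabla u_0|^q)+o(t)$ uniformly. By \eqref{H}, therefore,
$$v^h(0,x)\le u_0(x)-c_0h|\nabla u_0(x)|-h\theta(u_0(x))+o(h),$$
and \eqref{init} follows from the uniform continuity of $\nabla u_0$.

Lemma~\ref{le:comp}(a) now yields $v^h\le u-h\theta(u)+o(h)$ for $0<t<T_e$. Since $\nabla u$ is continuous, this gives
$$\Big(b+\frac t\sigma\Big)\partial_t^+u\le|x|\,|\nabla u|+\omega u-\phi_1(u),\qquad\phi_1:=\sup_{K\ge1}\theta_{K,\delta_K}.$$
The function $\phi_1$ belongs to $\cG$, since $\phi_1\le\phi$ and $\liminf_{z\to0^+}\phi_1(z)/z\ge K$ for every $K$. As $\|u(t)\|_\infty\to0$, we have $\omega u\le\phi_1(u)/2$ for $t$ close to $T_e$. The support of $u$ is bounded, so \eqref{N} follows.
\end{proof}

\section{Extinction rates and the positivity set}\label{sec:ext}

Theorem~\ref{th:main} follows from Proposition~\ref{pr:HN} and Theorem~\ref{th:crit}, which we now prove.

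\subsection{Proof of Theorem~\ref{th:crit}}

In this subsection the constants may depend on $u_0$. Put
$$u^\lambda(t,x):=\lambda^{-\alpha}u(T_e+\lambda t,\lambda^\sigma x).$$

\textbf{Step 1: speed of the level sets.} By Theorem~\ref{th:all}(i), there is $M$ such that $u^\lambda\le M$ and $|\nabla u^\lambda|\le M$ on $[-2,\infty)$ for all small $\lambda$. By \eqref{N}, $\partial_t^+u^\lambda\le RM\lambda^{1-\sigma}$ there. Proposition~\ref{pr:speed} provides $a,\lambda_0>0$ such that
\begin{equation}\label{rec}
u^\lambda\mbox{ recedes at speed }a\mbox{ on }[-1,0]\quad\mbox{for all }\lambda\le\lambda_0 .
\end{equation}
Let $K_*$ and $c_*$ be given by Lemma~\ref{le:impr} for these $M$ and $a$, and fix $K=4K_*$.

\smallskip
\textbf{Step 2: induction on scales.} A convex combination of \eqref{N} and of the inequality $\partial_t^+u^{\lambda_0}\le-a|\nabla u^{\lambda_0}|$ eliminates the gradient. It gives $\partial_t^+u^{\lambda_0}\le-\phi_2(u^{\lambda_0})$ on $[-1,0)$, for some $\phi_2\in\cG$. Hence, for some $\delta>0$ with $K^\nu\delta\le c_*$, the inequality
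\begin{equation}\label{ind}
\partial_t^+u^\lambda\le-\theta_{K,\delta}(u^\lambda)\quad\mbox{on }[-1,0)
\end{equation}
holds for $\lambda=\lambda_0$.

Suppose that \eqref{ind} holds for some $\lambda\le\lambda_0$. By Lemma~\ref{le:impr}, $\partial_t^+u^\lambda\le-\theta_{2K,2^{1-\alpha}\delta}(u^\lambda)$ on $[-1/2,0)$. Since $u^{\lambda/2}(t,x)=2^\alpha u^\lambda(t/2,2^{-\sigma}x)$, this is exactly \eqref{ind} for $\lambda/2$. Thus \eqref{ind} holds for all $\lambda=2^{-n}\lambda_0$, with the same $K$ and $\delta$.

\smallskip
\textbf{Step 3: proof of (ii).} Fix $\lambda=2^{-n}\lambda_0$. Let $\nu'=\max\{\nu,\alpha-1\}$, $K_j=2^jK$ and $\delta_j=2^{-j\nu'}\delta$. Then $K_j^\nu\delta_j\le c_*$, $\delta_{j+1}\le2^{1-\alpha}\delta_j$ and $\sum_{j\ge0}K_*/K_j=1/2$. Repeated use of Lemma~\ref{le:impr} therefore gives
$$\partial_t^+u^\lambda\le-\sup_{j\ge0}\theta_{K_j,\delta_j}(u^\lambda)\quad\mbox{on }[-1/2,0).$$
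Given $z\in(0,M]$, let $j\ge0$ be the least integer with $z\ge\delta_j/K_j$. Then $\theta_{K_j,\delta_j}(z)\ge\delta_j/2\ge cz^\gamma$, where $\gamma=\nu'/(1+\nu')$. Averaging with \eqref{rec}, we get
$$\partial_t^+u^\lambda\le-c|\nabla u^\lambda|-c\,(u^\lambda)^\gamma\quad\mbox{on }[-1/2,0).$$
For $t$ close to $T_e$, choose $n$ with $\tau/\lambda\in(1/4,1/2]$. Scaling back gives \eqref{nondeg}.

\smallskip
\textbf{Step 4: proof of (i).} By \eqref{nondeg}, $u(\cdot,x)$ is non-increasing near $T_e$, and $\partial_t^+(u^{1-\gamma})\le-c\,\tau^{\alpha(1-\gamma)-1}$ while $u>0$. Integrating, we find $\eta>0$ such that, for $t$ close to $T_e$,
\begin{equation}\label{die}
u(t,x)\le\eta\,\tau^\alpha\quad\Longrightarrow\quad u(s,x)=0\ \mbox{ for all }s\ge t+\tau/2 .
\end{equation}
If $u(t,x)<\eta\tau^\alpha$, then \eqref{die} applies in a neighborhood of $x$, so $x\notin\cE$. Together with Theorem~\ref{th:all}(i), this proves (i).

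\smallskip
\textbf{Step 5: proof of (iii).} The first assertion follows from (i) and \eqref{L}. Suppose next that $B(x_0,\rho\tau^\sigma)\subset\cp(t)$, and translate $x_0$ to the origin. By \eqref{die} applied at time $T_e-2\tau$, we have $u^\tau(-2,\cdot)\ge\eta$ on $B(0,\rho)$. With $p'=p/(p-1)$, the function
$$\underline u(s,x):=\eta\Big(1-\frac{s+2}4-\frac{|x|^{p'}}{\rho^{p'}}\Big)_+$$
is a subsolution for $s\ge-2$ as soon as $N(p'\eta\rho^{-p'})^{p-1}+(p'\eta/\rho)^q\le\eta/4$. If $\rho$ is that large, comparison gives $u^\tau(0,0)\ge\eta/2$. This contradicts $u(T_e)\equiv0$.

\smallskip
\textbf{Step 6: the extinction set.} By (iii), every ball of radius $C\tau^\sigma$ contains a point $y\notin\cp(t)$, and then $B(y,c\tau^\sigma)$ does not meet $\cE$. So there is an integer $n\ge2$ such that, when any small cube is divided into $n^N$ equal cubes, one of them misses $\cE$. The upper box dimension of $\cE$ is thus at most $\log(n^N-1)/\log n<N$. \qed

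\subsection{Single point extinction}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $e$ be one of the vectors $\pm e_i$ or $(e_i-e_j)/\sqrt2$ with $i\ne j$. For $l\ge0$, let $x^l$ be the reflection of $x$ across $\{x\cdot e=l\}$. The assumptions give $u_0(x)\le u_0(x^l)$ in $\{x\cdot e\ge l\}$. By comparison in this half-space, the same holds for $u(t)$. So, on each line parallel to $e$, $u(t)$ is a non-increasing function of $|x\cdot e|$.

Let $x\in\cp(t)$ and $\rho=\max_i|x_i|$. By symmetry and this monotonicity,
$$u(t,x)\le u(t,\rho e_1)\le u\Big(t,\frac\rho2e_1+\frac\rho2e_2\Big)\le u\Big(t,\frac\rho2e_1+\frac\rho4e_2+\frac\rho4e_3\Big)\le\cdots$$
The chain ends at a point whose coordinates are all at least $2^{1-N}\rho$. Hence $\cp(t)$ contains the cube $[-2^{1-N}\rho,2^{1-N}\rho]^N$, and Theorem~\ref{th:main}(iii) gives $\rho\le C\tau^\sigma$. Thus $\cE=\{0\}$, and the inner ball is given by the same statement.
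\end{proof}

\subsection{Examples of admissible data}

\begin{proof}[Proof of Proposition~\ref{pr:ex}]
(a) Place the origin at a maximum point of $u_0$. Let $A=\|u_0\|_\infty$, and choose $c_0$ with $u_0\ge A/e$ on $\{|y|\le c_0\}$. For such $y$ and a.e. $x$ with $u_0(x)>0$, the concavity of $\log u_0$ gives
$$(y-x)\cdot\nabla u_0(x)\ge u_0(x)\big(\log(A/u_0(x))-1\big).$$
Take $y$ of length $c_0$ opposite to $\nabla u_0(x)$. Since $\omega>2$, we obtain \eqref{H} with $b=0$ and $\phi(z)=z(1+\log(A/z))$ on $(0,A]$, extended by a constant.

(b) On $\{\psi>0\}$, compactness gives
$$\omega u_0-x\cdot\nabla u_0=\psi^{n-1}(\omega\psi-n\,x\cdot\nabla\psi)\ge c\,\psi^{n-1}\ge c'\big(|\nabla u_0|+u_0^{1-1/n}\big).$$
This is \eqref{H} with $b=0$.

(c) The function $g=\psi_+^n$ is $C^2$ because $n>2$. Choose $d\in(0,1)$ such that $\nabla\psi\ne0$ on $S=\{0\le\psi\le d\}$. The condition $n\ge\omega$ means that $(n-1)q\le n-2$. Hence, on $S$,
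$$|\nabla g|^q\ge c\,\psi^{n-2}\ge c'\big(|\Delta g|+\psi^{n-1}\big).$$
Fix $b>0$ with $b|\Delta g|\le g$ on $\{\psi\ge d\}$. The left-hand side of \eqref{H}, divided by $\e$, is
$$\omega g-x\cdot\nabla g-b\Delta g+b\e^{q-1}|\nabla g|^q .$$
For small $\e$, half of the last term exceeds $(1+|x|)|\nabla g|$ everywhere, and the other half exceeds $b|\Delta g|+\psi^{n-1}$ on $S$. So the expression is at least $|\nabla g|+c\,g^{1-1/n}$.

(d) Since the support is bounded, \eqref{H} holds for large $b$.
\end{proof}

\end{document}
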